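\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}{Question}

\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\dgw}{d_{\mathrm{GW},2}}
\newcommand{\dpw}{d_{\mathrm{PW}}}

\begin{document}
\title[cMDS on planar metrics and non-smooth surfaces]{Classical Multidimensional Scaling on\\ Planar Metrics and Non-Smooth Surfaces}
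\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that classical Multidimensional Scaling (cMDS) induces a trace class operator on every compact geodesic surface of finite box dimension, for every probability measure. No smoothness, curvature or doubling condition is needed, so the result applies, for instance, to the Brownian sphere. For a planar metric with $n$ points and diameter $D$ the trace norm is $O(D^2\log n)$, against order $D^2\sqrt n$ for general metrics.

We also construct a compact planar geodesic space whose cMDS operator is not traceable, so some restriction on the size of the space is necessary.

Finally, we show that on these finite dimensional spaces the cMDS embedding into $\ell^2$ is H\"older stable in the Gromov-Wasserstein distance and statistically consistent, with no spectral gap assumption.
\end{abstract}

\tableofcontents

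\section{Introduction}

Classical Multidimensional Scaling (cMDS) turns a matrix of distances into a configuration of points in Euclidean space. It centers the squared distances, diagonalizes the result and discards the negative eigenvalues, which by Schoenberg's theorem \cite{Sch} are what prevents an isometric embedding. When the input consists of geodesic distances, as in ISOMAP \cite{TSL}, negative eigenvalues are to be expected. One then wants to know whether the output remains meaningful as the number of points grows.

This question was formulated for metric measure spaces (mm-spaces) by Adams, Blumstein and Kassab \cite{ABK}, by Lim and M\'emoli \cite{LM}, and by Kroshnin, Stepanov and Trevisan \cite{KST}. The last two papers identify the decisive condition: the cMDS operator should be \emph{trace class}. In that case there is a limiting embedding into $\ell^2$, it has finite distortion, and the spectral data recover almost all distances.

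The condition is hard to verify. In \cite{LM,KST} it is checked for round spheres and their products by computing the spectrum. The general criterion of \cite[\S4.3]{LM} is the following:
\begin{quote}
\emph{If a compact mm-space has upper box dimension less than $2$, then its cMDS operator is trace class.}
\end{quote}
This stops just short of surfaces. In dimension three, Ma and Stepanov \cite{MS} showed that traceability already fails for $\mathbb{RP}^3$. Lim and M\'emoli ask for geometric conditions, as general as possible, that guarantee traceability. They also ask whether the embeddings themselves, and not only their kernels, are stable \cite[\S7.2]{LM}.

\subsection*{Contributions}
We show that for geodesic spaces the bound on the dimension can be replaced by a topological condition.
\begin{quote}
\emph{If a compact geodesic space is homeomorphic to a subset of a closed surface and has finite upper box dimension, however large, then its cMDS operator is trace class for every measure.}
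\end{quote}
This follows from an inequality (Theorem \ref{thm:main}) involving only the genus, the diameter and the covering numbers. The inequality holds for all subsets of such a space, including random samples, and it gives a logarithmic bound for every weighted planar graph (Corollary \ref{cor:graphs}). It is the uniformity of this bound that yields stability and consistency of the full embedding into $\ell^2$ (Corollary \ref{cor:stable}). Theorem \ref{thm:counter} shows that the covering numbers cannot be removed from the inequality.

There is no regularity to exploit in this generality, and the proof is combinatorial. We place the points of a planar disc on a \emph{plabic tiling}, an object from total positivity \cite{OPS}. On this tiling we prove that the distances from the disc to its exterior are approximated with error $\varepsilon$ by a matrix of rank $\varepsilon^{-11/6}$, up to logarithms. Rank $\varepsilon^{-2}$ would not suffice.

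\subsection*{Organization}
In \S\ref{sec:main} we state the main theorem and its first consequences. In \S\ref{sec:disc} we prove the low rank approximation for discs, and in \S\ref{sec:proof} we deduce the main theorem. The counterexample is in \S\ref{sec:counter}, and stability and consistency are in \S\ref{sec:stab}. In \S\ref{sec:discussion} we compare with earlier work and list open questions. Appendix \ref{sec:app} contains three relegated proofs.

\section{cMDS on spaces of bounded genus}\label{sec:main}

\subsection{The cMDS operator}
Given probability measures $\mu$ and $\nu$, we identify a bounded kernel $G(x,y)$ with its integral operator $L^2(\nu)\to L^2(\mu)$. We write $s_1(G)\ge s_2(G)\ge\cdots$ for its singular values, $\|G\|_1$ for its trace norm and $\|G\|_2$ for its Hilbert-Schmidt norm. The $\|\cdot\|_2$-distance from $G$ to the operators of rank at most $N$ is
\[\sigma_N(G):=\Big(\sum_{j>N}s_j(G)^2\Big)^{1/2}.\]

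Let $\mX=(X,d_X,\mu_X)$ be a compact mm-space, and let $\Pi$ be the orthogonal projection of $L^2(\mu_X)$ onto the functions of mean zero. The \emph{cMDS operator} is $\K_\mX:=-\frac12\Pi\, d_X^2\,\Pi$, where $d_X^2$ denotes the kernel $d_X(x,y)^2$. We call $\mX$ \emph{traceable} if $\|\K_\mX\|_1<\infty$, and we put
\begin{equation}\label{eq:tau}
\tau_\mX(N):=\sum_{j>N}s_j(\K_\mX)\le\frac12\sum_{j>N}s_j(d_X^2).
\end{equation}
If $\mX$ is traceable, its cMDS embedding is $\Phi_\mX:=(\lambda_i^{1/2}\phi_i)_i$, where $\lambda_1\geq\lambda_2\geq\cdots$ are the positive eigenvalues and the $\phi_i$ are corresponding orthonormal eigenfunctions. It maps almost every point into $\ell^2$. By \cite[\S3.4]{LM}, its distortion satisfies
\[\dis(\mX)^2:=\iint\big|\,\|\Phi_\mX(x)-\Phi_\mX(y)\|^2-d_X^2(x,y)\big|\,d\mu_X\,d\mu_X=\|\K_\mX\|_1-\operatorname{Tr}\K_\mX .\]

\subsection{Traceability}
\begin{definition}
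A metric space has \textbf{genus at most $g$} if each of its finite subsets embeds isometrically into the shortest path metric of a finite connected graph, with positive edge lengths, that can be drawn on a closed surface of Euler genus at most $g$. When $g=0$ we call the space \textbf{planar}.
\end{definition}

\begin{lemma}\label{lem:graph}
A geodesic space that is homeomorphic to a subset of a closed surface of Euler genus $g$ has genus at most $g$.
\end{lemma}
The proof is in Appendix \ref{sec:app}.

For a compact metric space $X$, let $e_i(X)$ be the infimum of all $\varepsilon$ such that $2^i$ closed balls of radius $\varepsilon$ cover $X$. Note that $e_i(S)\le 2e_i(X)$ for $S\subseteq X$. Throughout, $C$ and $c$ denote positive absolute constants and $C_g:=C(g+1)^2$. Their values may change from line to line.

\begin{theorem}[traceability]\label{thm:main}
Let $X$ be a compact metric space of genus at most $g$ and diameter at most $D$, and put
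\[E_n:=\sum_{i\ge n}\big(e_i(X)/D\big)^{1/13}.\]
For all Borel probability measures $\mu,\nu$ on $X$, for $r\in\{1,2\}$ and for $n\ge1$,
\[\|d_X^r\|_1\le C_gD^r(1+E_0)\qquad\text{and}\qquad\sum_{j>2^{64n}}s_j(d_X^r)\le C_gD^r(2^{-n}+E_n).\]
In particular, if $E_0<\infty$, then $(X,d_X,\mu)$ is traceable for every $\mu$.
\end{theorem}

A compact space has finite upper box dimension exactly when there are $A,s\ge1$ such that
\begin{equation}\label{eq:dim}
e_i(X)\le AD\,2^{-i/s}\quad\text{for all }i\ge0.
\end{equation}
In that case $E_n=O(2^{-n/(13s)})$, and \eqref{eq:tau} gives the following.

\begin{corollary}[finite dimensional spaces]\label{cor:dim}
If $\mX$ has genus at most $g$, diameter at most $D$, and satisfies \eqref{eq:dim}, then it is traceable and
\[\tau_\mX(N)\le C(g,A,s)\,D^2N^{-\kappa}\quad\text{for all }N\geq1,\qquad\text{where }\kappa:=\frac1{832\,s}.\]
\end{corollary}

\begin{example}
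By Lemma \ref{lem:graph}, the corollary applies to every closed surface with a polyhedral metric, or with a continuous Riemannian or reversible Finsler metric. It also applies almost surely to the Brownian sphere. That space is geodesic, has box dimension $4$ \cite{LG}, and is homeomorphic to $\mathbb S^2$ \cite{LGP}. In each case the measure is arbitrary, and may be singular or atomic.
\end{example}

If $X$ has $n$ points, then $e_i(X)=0$ for $i\ge\log_2n$. We thus obtain the next result.

\begin{corollary}[graphs]\label{cor:graphs}
If $\mX$ has $n\ge2$ points, genus at most $g$ and diameter $D$, then
\[\dis(\mX)^2\le\|\K_\mX\|_1\le C_gD^2\log n .\]
\end{corollary}

\begin{remark}
Some assumption on the metric is needed here: Paley graphs have $D=2$ and trace norm of order $\sqrt n$ \cite[\S3.3]{LM}.

The supremum of $\|G\|_1$ over all $\mu,\nu$ is the factorization norm $\gamma_2(G)$ \cite{LSS}. Hence Theorem \ref{thm:main} also shows that for every $n$-point planar metric there are Euclidean vectors with
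\[d_X(x,y)=\langle u_x,v_y\rangle\qquad\text{and}\qquad\|u_x\|^2,\ \|v_y\|^2\le CD\log n .\]
\end{remark}

\section{Low rank approximation on a disc}\label{sec:disc}

The following proposition is the heart of the paper. The function $\beta$ stands for the distances outside the disc, and nothing is assumed about it.

\begin{proposition}\label{prop:disc}
Let $\Delta$ be a finite connected graph with positive edge lengths, drawn in a closed disc whose boundary circle is a cycle of $\Delta$ of length at most $L$. Let $V$ be a set of vertices, $B$ a nonempty set of boundary vertices, $Y$ a finite set, and $\beta:B\times Y\to\R$ any function. Put
\[F(x,y):=\min_{p\in B}\big(d_\Delta(x,p)+\beta(p,y)\big),\qquad x\in V,\ y\in Y,\]
and suppose that $|F|\le L$. Then, for all probability measures $\mu$ on $V$ and $\nu$ on $Y$,
\[\sigma_N(F^r)\le CL^rN^{-13/24}\qquad\text{for }r\in\{1,2\}\text{ and }N\ge1,\]
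where $F^r$ is the entrywise power.
\end{proposition}

\begin{remark}[overview of the proof]
Up to an additive constant, the distances from a vertex to the boundary form a two dimensional family. This alone gives the exponent $1/2$, at which the resulting bound for the trace norm diverges.

To do better we cut the boundary into $m$ windows. If only one window competes in the minimum, then $F$ depends only on the distances to that window. At a given precision these take about $m^{-2}$ times as many values, so summing over the windows saves a factor $m$. The places where two windows compete lie on a short curve (Lemma \ref{lem:voronoi}), whose neighborhood can be treated separately.
\end{remark}

\subsection{Plabic tilings}
Order $\{0,\dots,k-1\}$ cyclically. Two subsets $A,A'$ of the same size are \emph{weakly separated} if there are no $s_1,s_2,s_3,s_4$ in cyclic order with $s_1,s_3\in A\setminus A'$ and $s_2,s_4\in A'\setminus A$.

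\begin{lemma}\label{lem:ws}
Let $\Delta$ be a connected bipartite graph with unit edges, drawn in a disc with boundary cycle $p_0,\dots,p_{k_0-1},p_{k_0}=p_0$. The sets
\[A(x):=\{s:\ 0\le s<k_0,\ d_\Delta(x,p_{s+1})=d_\Delta(x,p_s)+1\},\qquad x\text{ a vertex},\]
have size $k_0/2$ and are pairwise weakly separated.
\end{lemma}
This is a form of the crossing property of shortest paths used in \cite{LP}. The proof is in Appendix \ref{sec:app}.

We will use the following theorem of Oh, Postnikov and Speyer \cite[\S\S9--11]{OPS}; see also \cite{Gal}. The disc $\Sigma$ is obtained by extending the family to a maximal one and triangulating the faces of its plabic tiling.

\begin{theorem}[\cite{OPS}]\label{thm:ops}
Let $\mathcal A$ be a pairwise weakly separated family of $h$-element subsets of $\{0,\dots,k-1\}$, where $2\le h\le k-2$. There is a triangulated closed disc $\Sigma\subset\{z\in[0,1]^k:\sum_sz_s=h\}$ whose vertices are $0/1$ vectors, include the indicator vectors of $\mathcal A$, and which has the following properties.
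\begin{enumerate}
\item On each triangle all but three coordinates are constant. These three \emph{active} coordinates range over $\{z_i+z_j+z_l=1\}$ or $\{z_i+z_j+z_l=2\}$ in $[0,1]^3$.
\item The boundary $\partial\Sigma$ is the $k$-cycle through the indicator vectors of the cyclic intervals of length $h$.
\item If $v_0,\dots,v_{k-1}\in\R^2$ are the vertices, in cyclic order, of a strictly convex polygon, then $\pi_v(z):=\sum_sz_sv_s$ is injective on $\Sigma$.
\end{enumerate}
\end{theorem}

For a cyclic interval $I$ put $f_I(z):=\sum_{s\in I}z_s$, and for a \emph{site} $p\in\{0,\dots,k-1\}$ put $a_p:=f_{[0,p)}$. On $\Sigma$, the function $f_{[p,q)}$ differs from $a_q-a_p$ by an integer constant.

We measure area on a triangle by Lebesgue measure in any two of its active coordinates. On each triangle the Jacobian $\Jac(f_I,f_{I'})$ is then $0$ or $\pm1$.

\begin{lemma}\label{lem:geom}
The disc $\Sigma$ can be oriented so that the following hold.
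\begin{enumerate}
\item If $I=[p,q)$ and $I'=[q,q')$ are disjoint, then $\Jac(f_I,f_{I'})\ge0$. For compact $U\subseteq\Sigma$, the integral $\int_U\Jac(f_I,f_{I'})$ is at most the Lebesgue measure of $(f_I,f_{I'})(U)$.
\item For $t\notin\Z$, the set $\{f_I=t\}$ is a disjoint union of arcs with endpoints on $\partial\Sigma$.
\item For each site $p$ and each $z\in\Sigma$, there is a path from $z$ to $\partial\Sigma$ along which all the functions $a_q-a_p$ are nondecreasing.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sign of $\Jac\pi_v$ on a triangle depends only on the orientation of $(v_i,v_j,v_l)$. Since $\pi_v$ embeds the disc, we can orient $\Sigma$ so that $\Jac\pi_v>0$ on all triangles for all counterclockwise polygons. Then $\int_U\Jac\pi_v$ is the measure of $\pi_v(U)$.

Choose the $v_s$ on the circle through $(1,0)$, $(0,1)$ and $(0,0)$. Let them tend to the first point for $s\in I$, to the second for $s\in I'$, and to the third otherwise. Then $\pi_v\to(f_I,f_{I'})$, and both claims pass to the limit.

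(2) The level set avoids the vertices, so it is a one dimensional manifold with boundary on $\partial\Sigma$. Suppose it contains a closed curve. On the enclosed disc, the first coordinate of each $\pi_v$ attains its maximum and minimum on this curve. By the limit in (1), so does $f_I$. Thus $f_I$ is constant on the enclosed disc, which is impossible in a triangle crossed by the curve.

(3) Order the indices linearly, starting at $p$. Choose numbers $t_s$ that strictly decrease in this order, and put $\varphi(z):=\sum_st_sz_s$. Along an edge, one coordinate increases and another decreases at the same rate. If $\varphi$ increases, the former precedes the latter, so every $f_{[p,q)}$ is nondecreasing.

In each triangle, the vertex that maximizes $\varphi$ therefore maximizes every $a_q-a_p$. Move straight from $z$ to that vertex. Now $\varphi$ is the first coordinate of the embedding $\pi_v$ with $v_s=(t_s,t_s^2)$, so it has no interior local maximum. We can thus follow edges that increase $\varphi$ until we reach $\partial\Sigma$.
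\end{proof}

\subsection{The curve on which two windows compete}
Let $m$ divide $k$, and split the sites into $m$ consecutive \emph{windows} of length $k/m$. Let $b(0),\dots,b(k-1)$ be real numbers, no two of which differ by an integer, and put
\begin{equation}\label{eq:u}
u(z):=\min_p\big(a_p(z)+b(p)\big).
\end{equation}
Let $\Gamma\subset\Sigma$ be the set of points at which the minimum is attained in two different windows. On each component of $\Sigma\setminus\Gamma$, all minimizing sites belong to a single window.

\begin{lemma}\label{lem:voronoi}
The set $\Gamma\cup\partial\Sigma$ is a connected finite graph. If $I$ is a union of consecutive windows, the total variation of $f_I$ along this graph is at most $3mk$.
\end{lemma}
\begin{proof}
On a triangle, the active coordinates split the sites into three cyclic arcs, and $a_p-a_q$ is an integer constant for $p,q$ in the same arc. Hence each arc has a unique best site. The ties among these three sites form the part of a tripod that lies in the triangle. By the condition on $b$, the tripod avoids the vertices, its center is not on an edge, and its legs cross edges transversally. So $\Gamma$ is a finite graph in which every vertex in the interior of $\Sigma$ has degree at least two.

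Suppose a component of $\Gamma$ misses $\partial\Sigma$. It then contains a cycle. Inside the cycle choose a point with a unique minimizing site $p$. Along the path of Lemma \ref{lem:geom}(3), the site $p$ remains the unique minimizer. This path reaches $\partial\Sigma$ without meeting $\Gamma$, a contradiction.

Let $p$ be the first site of a window. For $1\le j<m$, let $R_j$ be the closed region in which the minimum is attained in one of the first $j$ windows, counted cyclically from $p$. The graph $\Gamma$ is covered by the boundaries $\partial R_j$.

Consider a segment of $\partial R_j$ interior to $\Sigma$. It separates a minimizer $q$ in the first $j$ windows from a minimizer $q'$ in the others. The sites $p,q,q'$ are in cyclic order, possibly with $p=q$. The function $a_{q'}-a_q$ is constant along the segment and increases into $R_j$. By Lemma \ref{lem:geom}(1),
\[\Jac(a_q-a_p,\ a_{q'}-a_q)\ge0.\]
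It follows that $u-a_p=a_q-a_p+b(q)$ is nondecreasing along the positively oriented segment.

Since $\partial R_j$ is a cycle, the variation of $u-a_p$ along its interior part is at most the variation of $u-a_p$ along $\partial\Sigma$. The latter is at most $k$, because each $a_q-a_p$ changes at rate at most $1$ on each of the $k$ boundary edges. Summing over $j$, the variation of $u-a_p$ along $\Gamma$ is at most $mk$.

Up to a constant, $f_I$ is a difference of two such functions. Its variation is therefore at most $2mk$ along $\Gamma$, and it is at most $k$ along $\partial\Sigma$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:disc}}
Let $m\ge2$ be a power of two and put $J:=1+6\log_2m$. We will find $N\le CJ^2m^{11}$ with
\begin{equation}\label{eq:goal}
\sigma_N(F^r)\le CL^rJm^{-6}.
\end{equation}
This suffices, since $6/11>13/24$ and small values of $N$ are covered by $|F|\le L$.

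\medskip\noindent\textbf{Step 1: passing to the tiling.}
Singular values depend continuously on the data, so we may assume that the edge lengths are rational. After rescaling we may assume that they are even integers and that the boundary has length $k_0\ge m^6$. Subdivide into unit edges, and let $k$ be the power of two with $k_0\le k<2k_0$. Thus $k\le2L$.

Apply Theorem \ref{thm:ops} to the sets $A(x)$ of Lemma \ref{lem:ws}, viewed as subsets of $\{0,\dots,k-1\}$. Let $z(x)\in\Sigma$ be the indicator vector of $A(x)$. For $s<k_0$ we have $d_\Delta(x,p_s)=d_\Delta(x,p_0)+2a_s(z(x))-s$. Hence
\[F(x,y)=d_\Delta(x,p_0)+2u_y(z(x)),\]
where $u_y$ is given by \eqref{eq:u}, with $b(s)=(\beta(p_s,y)-s)/2$ if $p_s\in B$ and with $b(s)$ very large otherwise. After a small perturbation, no two values of $b$ differ by an integer. Let $\Gamma_y$ be the corresponding graph for $m$ windows.

\medskip\noindent\textbf{Step 2: narrow and wide triangles.}
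Any two dyadic intervals that each contain at least two of the active indices of a triangle are nested. Call the smallest such interval $I$ the \emph{type} of the triangle. Each half $I^-,I^+$ of $I$ contains exactly one active index, and the third lies outside $I$. So $\Jac(f_{I^-},f_{I^+})=1$ on the triangle. By Lemma \ref{lem:geom}(1), the triangles of type $I$ have total area at most $|I|^2/4$.

Call a triangle \emph{narrow} if two of its active indices lie in one window, that is, if $|I|\le k/m$. Call it \emph{wide} otherwise. Summing over dyadic intervals gives
\begin{equation}\label{eq:area}
\area(\Sigma)\le k^2,\qquad\area(\text{narrow triangles})\le k^2/m.
\end{equation}

\medskip\noindent\textbf{Step 3: two random systems of curves.}
Put $\delta:=k/m^6$ and $\ell:=k/m^5$. Let $\mathcal I$ be the set of dyadic intervals of length at least $\delta$; they have $J$ different lengths. For $I\in\mathcal I$, choose independent uniform $\theta_I,\theta_I'\in[0,1)$. The \emph{coarse curves} and the \emph{fine curves} of $I$ are the components of
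\[\{f_I\in\ell(\Z+\theta_I)\}\qquad\text{and}\qquad\{f_I\in\delta(\Z+\theta'_I)\},\]
respectively. We call $\ell$ and $\delta$ their meshes. Almost surely the curves avoid the vertices, they are arcs with endpoints on $\partial\Sigma$ by Lemma \ref{lem:geom}(2), and they meet only in transversal crossings.

A \emph{cell} of a system of curves is a component of its complement. Inserting the curves one at a time shows that the number of cells is at most one, plus the number of curves, plus the number of crossings. We have two estimates for these quantities.
\begin{itemize}
\item[(a)] The expected number of curves of mesh $\eta$ is at most $Jk/\eta$. Indeed, $f_I$ has variation at most $2|I|$ along $\partial\Sigma$.
\item[(b)] In a fixed region $U$, the expected number of crossings between curves of meshes $\eta$ and $\eta'$ is at most $9J^2\area(U)/(\eta\eta')$. Indeed, a pair $I,I'$ contributes $\int_U|\Jac(f_I,f_{I'})|/(\eta\eta')$, and at most $3J$ of the $f_I$ are nonconstant on any one triangle.
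\end{itemize}

\medskip\noindent\textbf{Step 4: exceptional cells.}
Let $\mathcal C$ be the set of cells of the coarse curves. For $y\in Y$, let $U_y$ be the union of the closures of those $Q\in\mathcal C$ that meet $\Gamma_y$.

There are fewer than $m$ dyadic intervals $I$ with $|I|>k/m$. For each of them, $I^-$ and $I^+$ are unions of windows. By Lemma \ref{lem:voronoi}, the map $(f_{I^-},f_{I^+})$ sends $\Gamma_y\cup\partial\Sigma$ onto a connected plane graph of length at most $6mk$. It sends $U_y$ into the $2\ell$-neighborhood of that graph, which has measure at most $Cmk\ell$. Lemma \ref{lem:geom}(1) now gives
\[\area(U_y\cap\text{wide triangles})\le Cm^2k\ell=Ck^2/m^3.\]

Call $Q\in\mathcal C$ \emph{exceptional} if $\nu\{y:Q\cap\Gamma_y\ne\emptyset\}>m^{-2}$, and let $U_*$ be the union of the exceptional cells. Integrating the last bound over $y$ and using \eqref{eq:area}, we obtain
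\begin{equation}\label{eq:exc}
\area(U_*)\le Ck^2/m.
\end{equation}
The set $U_*$ does not depend on the fine curves.

\medskip\noindent\textbf{Step 5: counting cells.}
Let $\mathcal P_*$ be the set of cells into which all the fine curves cut the exceptional cells. For a window $W$, let $\mathcal P_W$ be the set of cells of the system formed by all coarse curves and the fine curves of the intervals $I\subseteq W$. We claim that
\begin{equation}\label{eq:count}
\mathbb E\Big(|\mathcal C|+|\mathcal P_*|+\sum_W|\mathcal P_W|\Big)\le CJ^2m^{11}.
\end{equation}

In this sum each coarse curve, and each crossing of two coarse curves, is counted at most $m+2$ times. Each fine curve, and each crossing of a coarse and a fine curve, is counted at most twice. By (a), (b) and \eqref{eq:area}, these terms contribute at most
\[CJ^2\Big(\frac{mk^2}{\ell^2}+\frac{k^2}{\ell\delta}\Big)\le CJ^2m^{11}.\]

It remains to count crossings of two fine curves. Those counted in $\mathcal P_*$ lie in $U_*$. Those counted in some $\mathcal P_W$ lie in narrow triangles, because $\Jac(f_I,f_{I'})\neq0$ with $I,I'\subseteq W$ requires two active indices in $W$. Condition on the coarse curves and apply (b), \eqref{eq:area} and \eqref{eq:exc}. The expected number of these crossings is at most $CJ^2k^2/(m\delta^2)=CJ^2m^{11}$.

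This proves \eqref{eq:count}. Fix a choice of the curves for which the total number $N_0$ of cells is at most $CJ^2m^{11}$, and fix a point $z_R$ in each cell $R$.

\medskip\noindent\textbf{Step 6: the approximation.}
Given $y$ and a vertex $z\in Q\in\mathcal C$, choose a cell $R\ni z$ and a site $p$ as follows.
\begin{itemize}
\item[(i)] If $Q$ is exceptional, take $R\in\mathcal P_*$ and $p=0$.
\item[(ii)] If $Q$ is not exceptional and meets $\Gamma_y$, take $R=Q$ and $p=0$.
\item[(iii)] Otherwise all minimizers of $u_y$ on $Q$ lie in one window $W$. Take $R\in\mathcal P_W$, and let $p$ be the first site of $W$.
\end{itemize}
Define
\[\tilde u_y(z):=a_p(z)+u_y(z_R)-a_p(z_R),\qquad\tilde F(x,y):=d_\Delta(x,p_0)+2\tilde u_y(z(x)).\]

For each site $q$ that can minimize on $R$, the interval $[p,q)$ is a disjoint union of at most $J$ members of $\mathcal I$ and an interval shorter than $\delta$. In case (iii) these members lie in $W$. Hence $a_q-a_p$ oscillates on $R$ by at most $(J+1)\delta$ in cases (i) and (iii), and by at most $(J+1)\ell$ in case (ii). The same bounds hold for $u_y-a_p$, and therefore for $|u_y-\tilde u_y|$.

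For fixed $z$, case (ii) has $\nu$-measure at most $m^{-2}$. Since $\ell=m\delta$, we conclude that
\[\|F-\tilde F\|_2\le CJ\delta\le CLJm^{-6}.\]
We also have $|\tilde F|\le L+CJ\ell\le CL$, so $\|F^r-\tilde F^r\|_2\le CL^rJm^{-6}$.

Finally, each cell $R$ of the families above determines its site $p$. Put $\xi_R(x):=d_\Delta(x,p_0)+2a_p(z(x))$. For each $y$, the cells used partition the vertices, and on each of them $\tilde F(\cdot,y)$ equals $\xi_R$ plus a constant. Thus every column of $\tilde F^r$ lies in the span of the functions $\mathbf 1_R(z(x))\,\xi_R(x)^j$ with $j=0,1,2$. So $\tilde F^r$ has rank at most $3N_0$, which proves \eqref{eq:goal}.\qed

\section{Traceability of cMDS in bounded genus}\label{sec:proof}

We decompose the space into discs bounded by shortest paths, in the tradition of \cite{LT,Th,Epp}, and apply Proposition \ref{prop:disc} to each disc. The following lemma, proved in Appendix \ref{sec:app}, converts its conclusion into a bound on the trace norm.

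\begin{lemma}\label{lem:sv}
Suppose that $\|G\|_2\le\varepsilon\le M$ and $\sigma_N(G)\le MN^{-13/24}$ for all $N\ge1$. Then
\[\sum_{j>N}s_j(G)\le CMN^{-1/24}\qquad\text{and}\qquad\|G\|_1\le CM^{12/13}\varepsilon^{1/13}.\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
It is enough to treat finite spaces. Indeed, choose Borel maps $\pi$ from $X$ onto finite subsets that move points by uniformly small amounts. The kernels $d_X^r(\pi x,\pi y)$ converge uniformly to $d_X^r$, so their singular values converge. Passing to a subset at most doubles each $e_i$, and Fatou's lemma gives the theorem for $X$. So let $X$ be finite, with at least two points, and write $d=d_X$.

\medskip\noindent\textbf{Step 1: a triangulation.}
Realize $X$ in a graph of Euler genus at most $g$, and keep only the vertices and edges that lie on shortest paths between points of $X$. The remaining graph is connected and has diameter at most $2D$. Embed it, with all faces discs, in a surface of Euler genus at most $g$. Add a vertex in each face and join it to all corners of the face by edges of length $2D$. This does not change $d$.

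We now have a triangulation, possibly with multiple edges, in which every edge has length at most $2D$. Every vertex is within $4D$ of a fixed root $o\in X$. Assign each point of $X$ to one triangle containing it.

Let $T$ be a shortest path tree rooted at $o$. Let $T^*$ be a spanning tree of the dual graph that uses no edge dual to an edge of $T$. It has maximum degree at most three. By Euler's formula, the set $Z$ of edges used by neither tree has at most $g$ elements.

\medskip\noindent\textbf{Step 2: pieces.}
A \emph{piece} $P$ is a subtree of $T^*$. Let $\partial P$ be the set of edges dual to the at most three edges of $T^*$ that leave $P$; we only use pieces with this property. Let $X_P$ be the set of points assigned to triangles of $P$.

Let $H_P$ be the union of $Z$, of $\partial P$, of one edge of $T$ at $o$, and of the paths in $T$ from $o$ to the endpoints of all these edges. The faces of $T\cup Z\cup\partial P$ are open discs, and one of them consists of exactly the triangles of $P$. The graph $H_P$ arises from this one by repeatedly deleting pendant edges. So the triangles of $P$ also form a face of $H_P$ that is an open disc. Cutting along $H_P$ gives a graph $\Delta_P$ drawn in a closed disc, with boundary length at most $L:=20(g+4)D$.

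For $x\in X_P$ and $y\in X$, put
\[F_P(x,y):=\min_{p\text{ a vertex of }H_P}\big(d(x,p)+d(p,y)\big).\]
If $P$ is a single triangle, put $F_P:=d$ instead. These kernels have three properties.
\begin{itemize}
\item[(A)] We have $d\le F_P\le2D$, and $F_P(x,y)=d(x,y)$ whenever $y\notin X_P$.
\item[(B)] If $x$ is within $\varepsilon$ of a point of $X\setminus X_P$, then $F_P(x,\cdot)\le d(x,\cdot)+2\varepsilon$.
\item[(C)] For any probability measures on $X_P$ and $X$, we have $\sigma_N(F_P^r)\le C_gD^rN^{-13/24}$.
\end{itemize}
Properties (A) and (B) hold because $o\in H_P$ and every path from $X_P$ to $X\setminus X_P$ meets $H_P$.

For (C), lift $x$ to $\Delta_P$ through its assigned triangle, and follow a shortest path from $x$ up to its first vertex in $H_P$. This shows that $F_P(x,y)$ is the minimum of $d_{\Delta_P}(x,p)+d(p,y)$ over the boundary vertices $p$ of $\Delta_P$. So Proposition \ref{prop:disc} applies. If $P$ is a single triangle, then $F_P^r$ has at most three rows and (C) is trivial.

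\medskip\noindent\textbf{Step 3: a hierarchy of pieces.}
For each $i\ge0$, choose a set $X_i\subseteq X$ of at most $2^i$ points such that every point is within $e_i:=e_i(X)$ of $X_i$. Give $x$ the weight $\sum_{i:\,x\in X_i}4^{-i}$, and give a triangle the weight of the points assigned to it. The total weight is at most $2$.

Level $0$ consists of the single piece $T^*$. \emph{Splitting} a piece at a node replaces it by that node and by the at most three components that remain. Single triangles are never split. The other pieces of level $t$ are treated as follows.
\begin{itemize}
\item If $t$ is even, split at a node that leaves components of at most half the weight.
\item If $t$ is odd and $|\partial P|=3$, split at the median of the three nodes at which the boundary edges leave $P$. If $|\partial P|\le2$, do nothing.
\end{itemize}
By induction, pieces other than single triangles have $|\partial P|\le2$ at even levels and $|\partial P|\le3$ at odd levels. At level $t$ they have weight at most $2^{1-\lfloor t/2\rfloor}$. For $t\ge4i+4$ this is less than $4^{-i}$, so for such a piece $X_P$ contains no point of $X_i$.

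Let $F_t(x,y):=F_P(x,y)$, where $P$ is the piece of level $t$ with $x\in X_P$. By (B),
\begin{equation}\label{eq:close}
0\le F_t-d\le2e_i\qquad\text{for }t\ge4i+4.
\end{equation}
Eventually all pieces are single triangles, and then $F_t=d$.

\medskip\noindent\textbf{Step 4: telescoping.}
Write
\[d^r=F_0^r+\sum_{t\ge0}G_t,\qquad G_t:=F_{t+1}^r-F_t^r.\]
By (A), the kernel $G_t$ is supported on the blocks $X_P\times X_P$, where $P$ ranges over the at most $4^t$ pieces of level $t$.

On such a block, $G_t$ is the sum of $-F_P^r$ and at most four kernels $F_{P'}^r$ extended by zero. So it satisfies the bound in (C) with respect to the normalized restrictions of $\mu$ and $\nu$. Its entries are always at most $(2D)^r$ in absolute value. By \eqref{eq:close}, they are at most $8D^{r-1}e_i$ when $t\ge4i+4$.

Apply Lemma \ref{lem:sv} to each block. Undoing the normalization multiplies the singular values of the block by $\sqrt{\mu(X_P)\nu(X_P)}$, and these factors sum to at most $1$. We obtain $\|F_0^r\|_1\le C_gD^r$, $\|G_t\|_1\le C_gD^r$ for all $t$, and
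\begin{equation}\label{eq:Gt}
\|G_t\|_1\le C_gD^r(e_i/D)^{1/13}\qquad\text{for }t\ge4i+4.
\end{equation}
Summing over $t$ proves the first inequality of the theorem.

For the second, keep the top $2^{48n}$ singular components of $F_0^r$ and of each block of $G_0,\dots,G_{4n+3}$. Their sum has rank at most $4^{4n+4}\,2^{48n}\le2^{64n}$. By Lemma \ref{lem:sv} and \eqref{eq:Gt}, it differs from $d^r$ in trace norm by at most
\[C_gD^r\big((4n+5)4^{-n}+E_n\big)\le C_gD^r(2^{-n}+E_n).\]
This completes the proof.\qed

\section{A planar space with non-traceable cMDS operator}\label{sec:counter}

Theorem \ref{thm:main} might suggest that planarity alone bounds the trace norm. It does not.

\begin{theorem}\label{thm:counter}
\leavevmode
\begin{enumerate}
\item For infinitely many $n$ there is a planar mm-space with $n$ points and diameter $D$ such that $\|\K_\mX\|_1\ge cD^2\log\log n$.
\item There is a compact geodesic space, homeomorphic to a subset of $\R^2$ and carrying a fully supported measure, that is not traceable.
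\end{enumerate}
\end{theorem}

The Hankel matrix in the proof is the one that governs radial Schur multipliers on trees \cite{HSS}.

\begin{proof}
(1) Let $\rho$ be a large even integer and put $b:=\rho^2$. Take the rooted $b$-ary tree of depth $2\rho$ with unit edges. Join an extra vertex, the apex, to all vertices of the tree by edges of length $\rho/2$. The graph is planar, because trees are outerplanar. On the tree its squared metric is $f(d_{\rm tree})$, where $f(t):=\min(t,\rho)^2$.

Let $X$ consist of the depths $1,\dots,2\rho$, each carrying mass $1/(2\rho)$ spread uniformly. Then $D=\rho$ and $\log\log n\le C\log\rho$.

Fix a vertex $v$ of depth $t<\rho$ and a unit vector $\xi\in\R^b$ whose entries sum to zero. For $1\le i\le\rho$, let $\psi_i$ equal $\xi_l$ on the vertices of depth $t+i$ in the subtree of the $l$-th child of $v$, and let it vanish elsewhere. These functions are orthogonal and have mean zero. Their squared norm is $\omega:=b^{-t-1}/(2\rho)$.

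Consider two vertices of depths $t+i$ and $t+j$ below $v$. In the subtrees of different children, their tree distance is $i+j$. In the subtree of the same child it is $i+j-2$, except for a proportion at most $1/b$ of the pairs. So the compression of $\K_\mX$ to the span of the $\psi_i$ has matrix $\frac\omega2(H+H')$, where
\[H_{ij}:=f(i+j)-f(i+j-2),\qquad|H'_{ij}|\le\rho^2/b=1.\]
In particular $\|H'\|_1\le\rho^{3/2}$.

Let $M_{ij}:=1/(\rho+1-i-j)$, with $M_{ij}:=0$ when $i+j=\rho+1$. By Hilbert's inequality, $M$ has operator norm at most $\pi$. We have $H_{ij}=4(i+j-1)$ for $i+j\le\rho$, and $H_{ij}=0$ for $i+j\ge\rho+2$. Therefore
\[\pi\|H\|_1\ge\sum_{i,j}H_{ij}M_{ij}=\sum_{l=1}^{\rho-1}\frac{4(\rho-l)^2}{l}\ge\rho^2\log\frac\rho2 .\]

Now let $v$ vary, and let $\xi$ run through an orthonormal basis of the vectors with zero sum. The resulting spans are mutually orthogonal, and there are $b^t(b-1)$ of them at depth $t$. The trace norm is at least the sum of the trace norms of the compressions, so
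\[\|\K_\mX\|_1\ge\sum_{t<\rho}\frac{b-1}{4b\rho}\big(\|H\|_1-\rho^{3/2}\big)\ge c\rho^2\log\rho .\]

(2) For $j\ge1$, take the metric graph above with $\rho_j:=2^{9^j}$ and scale it by $2^{-j}/\rho_j$. Let $\mu_j$ be its measure. Glue all these graphs at their apexes. The result $X$ is compact and geodesic. It embeds in the plane, by drawing the graphs in shrinking sectors that meet only at their tips.

Choose a fully supported probability measure $\mu$ with $\mu\ge2^{-j-1}\mu_j$ for all $j$. Decreasing the measure multiplies the operator $d_X^2$ on both sides by a contraction. Hence, with respect to $\mu$,
\[\|d_X^2\|_1\ge c\,8^{-j}\log\rho_j\quad\text{for every }j,\]
and the right side tends to infinity. Since $\K_\mX$ differs from $-\frac12d_X^2$ by an operator of finite rank, it is not trace class.
\end{proof}

\section{Stability of the cMDS embedding}\label{sec:stab}

\subsection{Stability}
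We use the normalization of \cite{LM}:
\[\dgw(\mX,\mY):=\tfrac12\min_\pi\|d_X-d_Y\|_{L^2(\pi\otimes\pi)},\]
where $\pi$ ranges over the couplings of $\mu_X$ and $\mu_Y$. The outputs of cMDS are compared by the Procrustes-Wasserstein distance proposed in \cite[\S6.2]{LM},
\[\dpw(\Phi_\mX,\Phi_\mY)^2:=\inf_{\pi,\,O}\int\|\Phi_\mX(x)-O\Phi_\mY(y)\|^2\,d\pi(x,y),\]
where $O$ ranges over the orthogonal operators on $\ell^2$. We write $\Phi_{\mY,N}$ for the embedding that keeps only the first $N$ coordinates.

\begin{theorem}[stability]\label{thm:stab}
Let $\mX,\mY$ be compact mm-spaces of diameter at most $D$, and let $\mX$ be traceable. For every $N\ge1$,
\[\dpw(\Phi_\mX,\Phi_{\mY,2N})^2\le8\sqrt N\,D\,\dgw(\mX,\mY)+5\tau_\mX(N).\]
If $\mY$ is also traceable, the same bound holds for $\dpw(\Phi_\mX,\Phi_\mY)^2$ after adding $\tau_\mY(N)$ on the right.
\end{theorem}

The first inequality puts no condition on $\mY$. It therefore covers approximate geodesic distances, such as those computed by ISOMAP, which need not have bounded genus.

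\begin{proof}
Let $\pi$ be an optimal coupling. Let $A$ and $B$ be the operators on $L^2(\pi)$ whose kernels are the pullbacks of those of $\K_\mX$ and $\K_\mY$. They have the same nonzero eigenvalues as $\K_\mX$ and $\K_\mY$, and the eigenfunctions are the pullbacks of the original ones.

As in \cite{LM}, we use that $A\mapsto A^+$ is the nearest point projection onto the positive cone, and so is nonexpansive. This gives
\[\eta:=\|A^+-B^+\|_2\le\|A-B\|_2\le\tfrac12\|d_X^2-d_Y^2\|_{L^2(\pi\otimes\pi)}\le2D\,\dgw(\mX,\mY).\]

Let $A'$ and $B'$ consist of the top $2N$ spectral components of $A^+$ and $B^+$, and put $\tau:=\tau_\mX(N)$. Since $s_{2N}(A^+)\le\tau/N$, we have $\|A^+-A'\|_2\le\tau/\sqrt N$. As $B'$ is a best approximation of $B^+$ of rank at most $2N$,
\[\|B^+-B'\|_2\le\|B^+-A'\|_2\le\eta+\tau/\sqrt N.\]
Thus $\|A'-B'\|_2\le2\eta+2\tau/\sqrt N$. This difference has rank at most $4N$, so
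\begin{equation}\label{eq:trace}
\|A^+-B'\|_1\le4\sqrt N\eta+5\tau,\qquad\|A^+-B^+\|_1\le4\sqrt N\eta+5\tau+\tau_\mY(N).
\end{equation}

Let $U,V:\ell^2\to L^2(\pi)$ be the partial isometries that send the standard basis to the eigenfunctions of $A^+$ and of $B'$, respectively. Then $U\Phi_\mX(x)$ and $V\Phi_{\mY,2N}(y)$ are the rows of the kernels of $\sqrt{A^+}$ and $\sqrt{B'}$. By the Powers-St{\o}rmer inequality \cite{PS},
\[\int\|U\Phi_\mX(x)-V\Phi_{\mY,2N}(y)\|^2\,d\pi=\big\|\sqrt{A^+}-\sqrt{B'}\big\|_2^2\le\|A^+-B'\|_1 .\]
The integral depends on $U$ and $V$ only through $\int\langle\Phi_\mX,U^*V\Phi_{\mY,2N}\rangle\,d\pi$. The contraction $U^*V$ is a weak limit of orthogonal operators on $\ell^2$. So $\dpw(\Phi_\mX,\Phi_{\mY,2N})^2\le\|A^+-B'\|_1$, and \eqref{eq:trace} gives the first claim. Using $B^+$ in place of $B'$ gives the second.
\end{proof}

\subsection{Consistency}
Theorem \ref{thm:stab} is useful only when the tails $\tau$ are bounded uniformly, and Theorem \ref{thm:main} provides such a bound.

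\begin{corollary}\label{cor:stable}
Let $\mX$ and $\mY$ be compact mm-spaces of genus at most $g$ and diameter at most $D$.
\begin{enumerate}
\item If both satisfy \eqref{eq:dim}, then, with $\kappa$ as in Corollary \ref{cor:dim},
\[\dpw(\Phi_\mX,\Phi_\mY)\le C(g,A,s)\,D\,\big(\dgw(\mX,\mY)/D\big)^{\kappa/(1+2\kappa)}.\]
\item Suppose that $E_0<\infty$ for $X$. Let $\mX_n$ be an i.i.d.\ sample of $n$ points from $\mu_X$, with its empirical measure. Then, almost surely, $\dpw(\Phi_{\mX_n},\Phi_\mX)\to0$, where $\Phi_{\mX_n}$ retains all positive eigenvalues.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), combine Theorem \ref{thm:stab} with Corollary \ref{cor:dim} and take $N=\lceil(D/\dgw)^{2/(1+2\kappa)}\rceil$. If $\dgw=0$, let $N\to\infty$.

For (2), every sample has genus at most $g$ and satisfies $e_i(X_n)\le2e_i(X)$. By Theorem \ref{thm:main}, $\tau_{\mX_n}(N)\to0$ as $N\to\infty$, uniformly over all samples. Moreover, $\dgw(\mX_n,\mX)$ is at most the $2$-Wasserstein distance between the empirical measure and $\mu_X$, which tends to zero almost surely. Let $n\to\infty$ and then $N\to\infty$ in Theorem \ref{thm:stab}.
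\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison to earlier work}
\begin{itemize}
\item \textbf{Traceability.} The criterion of \cite{LM} comes from an entropy condition of Gonz\'alez-Barrios and Dudley \cite{GD}. It uses only that $d_X^2$ is Lipschitz, and it applies to non-planar spaces as well. The results of \cite{LM,KST,MS} in dimension two and higher rest on symmetry or on product structure. Theorem \ref{thm:main} uses neither, and by \cite{MS} its surface cannot be replaced by a three-manifold.

\item \textbf{Stability and consistency.} In \cite{LM} these are proved for the kernel of the positive part. In \cite{KST} they are proved for finitely many coordinates, which gives convergence in the product topology. Corollary \ref{cor:stable} concerns all coordinates at once, in the norm of $\ell^2$. It answers the stability question of \cite[\S7.2]{LM} for finite dimensional spaces of bounded genus.

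\item \textbf{Distance patterns.} Li and Parter \cite{LP} proved that the vertices of an unweighted planar graph have $O(k^3)$ distance patterns to a face of length $k$. Fredslund-Hansen, Mozes and Weimann \cite{FMW} obtained the sharp bound $O(k^2)$. That bound is the closest earlier result to Proposition \ref{prop:disc}, and it corresponds to the exponent $1/2$. What is new here is the gain beyond $1/2$.

\item \textbf{Borrowed ideas.} Combining the cyclic order of boundary distance functions with Stokes' theorem is Ivanov's method for Finsler discs \cite{Iv}. The monotonicity in Lemma \ref{lem:voronoi} is analogous to Lov\'asz's lemma on halving lines \cite{Lov}.
\end{itemize}

\subsection{Some open questions}
We have not tried to optimize the exponents $13/24$ and $1/13$. Our bounds for finite planar spaces also leave a gap.

\begin{question}
The largest value of $\|\K_\mX\|_1/D^2$ over $n$-point planar spaces lies between $c\log\log n$ and $C\log n$. What is its order of growth?
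\end{question}

\begin{question}
Does Corollary \ref{cor:graphs} hold, perhaps with a power of $\log n$, for every class of graphs that excludes a fixed minor?
\end{question}

Our results control the embedding in mean square. They do not settle the question of \cite{LM} on the preservation of topology.

\begin{question}
For which geodesic surfaces and measures is $\Phi_\mX$ a homeomorphism onto its image?
\end{question}

\appendix
\section{Relegated proofs}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:graph}}
Let $S$ be a finite subset. We build a finite graph inside the space whose edges are geodesic segments. Start from $S$, regarded as a set of degenerate edges, and treat the pairs of points of $S$ one at a time.

Let $\gamma$ be a geodesic joining the current pair. Find the first point of $\gamma$ that lies on an existing closed edge $e$, and the last point of $\gamma$ that lies on $e$. Replace the part of $\gamma$ between them by the corresponding part of $e$. The length is unchanged, since both parts are geodesics. Discard $e$ from consideration and repeat with the rest of $\gamma$.

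The process stops after finitely many steps. It produces a shortest path made of parts of old edges and of finitely many arcs of $\gamma$ whose interiors miss the old graph. Add these arcs, subdividing old edges where needed. The final graph is connected, lies in the surface, and induces the given metric on $S$.\qed

\subsection{Proof of Lemma \ref{lem:ws}}
Write $d=d_\Delta$. Since $\Delta$ is bipartite, $d(x,p_{s+1})-d(x,p_s)=\pm1$. These increments sum to zero, so $|A(x)|=k_0/2$.

Suppose that $A(x)$ and $A(x')$ are not weakly separated, and put $w:=d(x,\cdot)-d(x',\cdot)$. Along the boundary, $w$ increases, decreases, increases and decreases across four edges in cyclic order. These edges cut the boundary vertices into four arcs. Choose a maximum point of $w$ on each of the two arcs that follow an increase, and a minimum point on each of the other two.

Both maxima exceed both minima, because the corresponding arcs are adjacent. So there are boundary vertices $q_1,q_2,q_3,q_4$ in cyclic order, and a number $t$, with
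\[w(q_1),\,w(q_3)>t>w(q_2),\,w(q_4).\]

By the triangle inequality, $w$ does not increase as one moves along a shortest path toward $x$, and it does not decrease as one moves along a shortest path toward $x'$. Hence $q_2$ and $q_4$ are joined through $x$ by a path on whose vertices $w<t$. Likewise $q_1$ and $q_3$ are joined through $x'$ by a path on whose vertices $w>t$. These paths are disjoint, contradicting the Jordan curve theorem.\qed

\subsection{Proof of Lemma \ref{lem:sv}}
By the Cauchy-Schwarz inequality,
\[\sum_{N<j\le2N}s_j(G)\le\sqrt N\,\sigma_N(G)\le MN^{-1/24}.\]
Summing over $N,2N,4N,\dots$ gives the first bound. Also $\sum_{j\le N}s_j(G)\le\sqrt N\,\varepsilon$. For $\varepsilon>0$, the second bound follows by taking $N=\lceil(M/\varepsilon)^{24/13}\rceil$. For $\varepsilon=0$ it is trivial.\qed

\end{document}
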